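\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title{Optimal decay estimates for nonlinear evolution equations
with arbitrary nonincreasing memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal decay of the Lebesgue norms for evolution equations
whose time-derivative is the sum of a classical derivative and of a memory term
with an arbitrary nonincreasing kernel. The spatial operator may be nonlinear,
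nonlocal and complex valued, and it is only assumed to be coercive with respect
to some continuous nondecreasing function.

Our upper and lower bounds are given by the same formula and differ only by a
dilation of time by the factor $20$, whatever the kernel, the nonlinearity and
the initial datum. This extends the theorem of Affili and Valdinoci for
classical and Caputo derivatives, makes it uniform in all its parameters, and
answers a question of Torebek. We also characterize polynomial and exponential
decay, and give an application to Kirchhoff operators.
\end{abstract}

\section{Introduction and main results}

\subsection{Setting of the problem}

A dissipative system with memory approaches equilibrium at a speed which depends
both on the strength of the dissipation and on how quickly the past is forgotten.
For the Caputo derivative $\partial_t^\alpha$, whose kernel is a power, this
competition is well understood \cite{VZ,DVV}. In particular, Affili and Valdinoci
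\cite[Theorem~1.1]{AV} considered the equation
$(\lambda_1\partial_t^\alpha+\lambda_2\partial_t)u+\N[u]=0$, with $\N$ coercive
of degree $\gamma$ in $L^s(\Omega)$, and proved that
\begin{equation}\label{eq:AV}
\|u(\cdot,t)\|_{L^s(\Omega)}\le\frac{C_*}{1+t^{\alpha/\gamma}}.
\end{equation}
Their proof uses a barrier adapted to power kernels and power nonlinearities.
Tempered, distributed order and finite range memories are not of this form, and
the decay for a general kernel is stated as an open problem in
\cite[Section~4]{To}.

In this paper we solve this problem for {\em every nonincreasing kernel} and
{\em every continuous nondecreasing modulus of coercivity}, with upper and lower
bounds which match up to {\em absolute constants}.
\medskip

Let $\lambda\ge0$ and let $k:(0,+\infty)\to[0,+\infty)$ be nonincreasing and
integrable near the origin. We always choose $k$ right-continuous, and we exclude
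the trivial case by assuming that
\[
K(t):=\lambda+\int_0^tk(r)\,dr>0\qquad\text{for all }t>0.
\]
Writing $*$ for the convolution on $(0,t)$, we set
\[
\D u:=\lambda\,\partial_tu+\partial_t\big(k*(u-u_0)\big).
\]
The operator of \cite{AV} corresponds to $\lambda=\lambda_2$ and
$k(t)=\lambda_1t^{-\alpha}$. Given an open set $\Omega\subseteq\R^n$, we study
\begin{equation}\label{eq:P}
\begin{cases}
\D u+\N[u]=0&\text{in }\Omega\times(0,+\infty),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,+\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}

\subsection{Notation and structural assumptions}

We fix $s\in[1,+\infty)$, denote by $\|\cdot\|$ the norm of the complex space
$L^s(\Omega)$, and suppose that $a:=\|u_0\|\in(0,+\infty)$. We call $u$ a solution
of \eqref{eq:P} if $u$ and $\N[u]$ belong to $L^1(0,T;L^s(\Omega))$ for all $T>0$ and
\begin{equation}\label{eq:sol}
\lambda\,(u(t)-u_0)+\big(k*(u-u_0)\big)(t)+\int_0^t\N[u](r)\,dr=0
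\qquad\text{for a.e. }t>0.
\end{equation}
This includes the solutions which are absolutely continuous in time with values
in $L^s(\Omega)$.

Let $f:[0,+\infty)\to[0,+\infty)$ be continuous and nondecreasing, with $f(0)=0$.
Our only hypothesis on $\N$ is that, for a.e. $t>0$,
\begin{equation}\label{eq:str}
\|u(t)\|^{s-1}f\big(\|u(t)\|\big)\le
\int_\Omega|u(x,t)|^{s-2}\,\Re\big\{\bar u(x,t)\,\N[u](x,t)\big\}\,dx,
\end{equation}
where the integrand is taken to be zero if $u(x,t)=0$. The hypothesis of
\cite{AV} is the case
\begin{equation}\label{eq:power}
f(y)=\frac{y^\gamma}{C},\qquad\gamma,\,C\in(0,+\infty).
\end{equation}
Checking \eqref{eq:str} involves only the space variable. Hence the examples of
\cite{DVV,AV}, such as the $p$-Laplace, porous medium, Kirchhoff and magnetic
operators, remain available here.

Finally, $v$ denotes the nonnegative solution of $\D v+f(v)=0$ with datum $a$,
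that is,
\begin{equation}\label{eq:v}
\lambda\,(a-v(t))+\big(k*(a-v)\big)(t)=\int_0^tf(v(r))\,dr.
\end{equation}
By Lemmas \ref{lem:ex} and \ref{lem:comp} below, $v$ exists, is unique, and is
nonincreasing and right-continuous.

\subsection{Main results}

The decay is described by two objects which involve no memory. The first is the
solution $Y\ge0$ of the ordinary differential equation $Y'=-f(Y)$ with $Y(0)=a$,
namely
\begin{equation}\label{eq:Y}
Y(\xi)=\min\Big\{y\in[0,a]\ :\ \int_y^a\frac{dz}{f(z)}\le\xi\Big\}.
\end{equation}
The second is the implicit Euler step of size $1/k(r)$ for the same equation:
\[
J_r(z):=\min\big\{y\ge0\ :\ (z-y)\,k(r)\le f(y)\big\}.
\]
We define
\begin{align}
Z(t)&:=\sup\big\{J_{r_N}\circ\dots\circ J_{r_1}(a)\ :\ N\ge1,\ r_i>0,\
r_1+\dots+r_N=t\big\},\label{eq:Z}\\
\Theta[k,f](t)&:=\max\Big\{Y\Big(\frac{2t}{K(t)}\Big),\ Z(t)\Big\}.\notag
\end{align}
Note that $J_r(z)$ is nondecreasing in $z$ and in $k$, and nonincreasing in $r$,
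and that $t/K(t)$ is nondecreasing. Consequently, $Z$ and $\Theta[k,f]$ are
nonincreasing in $t$ and nondecreasing in $k$.

Our general estimate reads as follows.

\begin{theorem}\label{thm:main}
Let $u$ be a solution of \eqref{eq:P} satisfying \eqref{eq:str}. Then
\begin{equation}\label{eq:uv}
\|u(t)\|\le v(t)\qquad\text{for a.e. }t>0,
\end{equation}
and
\begin{equation}\label{eq:main}
\Theta[k,f](t)\ \le\ v(t)\ \le\ \Theta[k,f/2]\Big(\frac t{20}\Big)
\qquad\text{for all }t>0.
\end{equation}
Moreover, for all $\lambda$, $k$, $f$ and $u_0$ there are an operator $\N$ and a
solution $u$ satisfying \eqref{eq:str} for which \eqref{eq:uv} is an equality.
\end{theorem}

Thus $v$ is exactly the best bound that follows from \eqref{eq:str}, and we state
the next results in terms of $v$. Every upper bound for $v$ is a decay estimate
for \eqref{eq:P}, and every lower bound is a statement of optimality in the class
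\eqref{eq:str}.

One cannot simply replace $f/2$ by $f$ in \eqref{eq:main}, however large the
dilation of time. Indeed, if $\lambda=a=1$, $k\equiv1$ and $f(y)=y$, then
$v(t)=(1+e^{-2t})/2$, whereas $\Theta[k,f](t)=1/2$ for $t\ge1$. The loss in $f$
disappears once the constant part of the memory is moved into the nonlinearity.
For $R>0$ let
\[
k_R(r):=\big(k(r)-k(R)\big)_+,\qquad f_R(y):=\big(f(y)-(a-y)\,k(R)\big)_+,
\]
and define
\[
\Theta^\sharp(R):=\Theta[k_R,f_R](R).
\]
If $\lambda=0$ and $k_R\equiv0$, the term $Y(2R/0)$ in this formula is understood
as the limit of $Y$ at infinity, which is the largest zero of $f_R$ in $[0,a]$.

\begin{theorem}\label{thm:sharp}
At every continuity point $t>0$ of $v$, hence for all but countably many $t$,
\[
\Theta^\sharp(t)\ \le\ v(t)\ \le\ \Theta^\sharp\Big(\frac t{20}\Big).
\]
\end{theorem}

For most kernels met in applications, a single step suffices in \eqref{eq:Z}. Let
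\[
\Psi[k,f](t):=\max\Big\{Y\Big(\frac{2t}{K(t)}\Big),\ J_t(a)\Big\}.
\]

\begin{theorem}\label{thm:logconvex}
Suppose that $k\equiv0$, or that $k$ is positive and $\log k$ is convex. Then
\[
\Psi[k,f](t)\ \le\ v(t)\ \le\ \Psi[k,f/2]\Big(\frac t{60}\Big)
\qquad\text{for all }t>0.
\]
\end{theorem}

This covers all completely monotone kernels, and so the Caputo, multi-term,
distributed order and tempered derivatives. We have not tried to optimize the
numbers $20$ and $60$.

The upper bounds are proved without constructing a barrier. A covering argument
shows that, as long as $v$ stays above $Z(R)$, there are few times at which the
memory of a single past interval can balance the dissipation. At the remaining
times the whole memory is too small on average, which is incompatible with the
equation.

\subsection{Applications}

When $f$ is the power in \eqref{eq:power}, we have
\begin{equation}\label{eq:Ypower}
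Y(\xi)=a\,e^{-\xi/C}\ \text{ if }\gamma=1,\qquad
Y(\xi)=\Big(a^{1-\gamma}+\frac{(\gamma-1)\,\xi}{C}\Big)_+^{\frac1{1-\gamma}}
\ \text{ if }\gamma\ne1.
\end{equation}

\paragraph{The case of classical and Caputo derivatives.}
We first return to the equation of \cite{AV}.

\begin{theorem}\label{thm:caputo}
Assume \eqref{eq:power}, and let $\lambda=\lambda_2$ and $k(t)=\lambda_1t^{-\alpha}$
with $\alpha\in(0,1)$, so that $K(t)=\lambda_2+\frac{\lambda_1}{1-\alpha}t^{1-\alpha}$.
Then, for all $t>0$,
\begin{align}
v(t)&\le\max\Big\{Y\Big(\frac{t}{60\,K(t)}\Big),\
\Big(\frac{120\,C\lambda_1a}{t^\alpha}\Big)^{1/\gamma}\Big\},\label{eq:capup}\\
v(t)&\ge\max\Big\{Y\Big(\frac{2t}{K(t)}\Big),\
\min\Big\{\frac a2,\Big(\frac{C\lambda_1a}{2\,t^\alpha}\Big)^{1/\gamma}\Big\}\Big\}.\notag
\end{align}
\end{theorem}

Together with $v\le a$, estimate \eqref{eq:capup} implies \eqref{eq:AV}. For
$\lambda_1=0$ it also gives, up to the values of the constants, the faster rates
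of \cite[Theorem~1.2]{AV}. Since it has no hidden constants, it describes the
transition between the two regimes as well. For instance, for the normalized
Caputo derivative, $\lambda_1=1/\Gamma(1-\alpha)$, the coefficient of
$t^{-\alpha/\gamma}$ vanishes like $(1-\alpha)^{1/\gamma}$ as $\alpha\to1$.

\paragraph{The case of a general kernel and a power nonlinearity.}
Recall that a positive $k$ is regularly varying of index $-\beta$ if
$k(ct)/k(t)\to c^{-\beta}$ as $t\to+\infty$, for each $c>0$.

\begin{theorem}\label{thm:rates}
Assume \eqref{eq:power}. Then the following statements hold as $t\to+\infty$.
\begin{itemize}
\item[(i)] Given $p>0$, we have $v(t)=O(t^{-p})$ if and only if
$k(t)=O(t^{-p\gamma})$ and $p(\gamma-1)\le1$.
\item[(ii)] We have $v(t)=O(e^{-ct})$ for some $c>0$ if and only if $\gamma\le1$
and $k(t)=O(e^{-c't})$ for some $c'>0$.
\item[(iii)] If $k$ tends to zero and is regularly varying of index $-\beta\le0$,
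with $\beta(\gamma-1)<\gamma$, then
\[
\lim_{t\to+\infty}\frac{v(t)}{k(t)^{1/\gamma}}=(Ca)^{1/\gamma}.
\]
\item[(iv)] If $\gamma<1$ and $L:=\sup\{t:k(t)>0\}\in(0,+\infty)$, then $v>0$ and
\[
\lim_{t\to+\infty}\frac1t\,\log\log\frac1{v(t)}=\frac1L\,\log\frac1\gamma.
\]
\end{itemize}
\end{theorem}

By (iii), if $\lambda_1>0$ the best asymptotic constant in \eqref{eq:AV} is
$(C\lambda_1\|u_0\|)^{1/\gamma}$. In case (iv), the function $\Psi[k,f/2]$ vanishes
for large $t$, and so does every composition in \eqref{eq:Z} with $N\le t/L$,
although $v$ is positive. Therefore the convexity assumption cannot be dropped
from Theorem~\ref{thm:logconvex}, and arbitrarily long compositions are needed in
Theorem~\ref{thm:main}.

\paragraph{The case of Kirchhoff and magnetic operators.}
Let $\mathcal A$ be a self-adjoint operator in $L^2(\Omega)$ whose spectrum has as
its minimum an eigenvalue $\nu>0$. Examples are the classical, fractional and
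magnetic Dirichlet Laplacians on a bounded domain. Given a continuous
nondecreasing $m:[0,+\infty)\to[0,+\infty)$, consider
\begin{equation}\label{eq:kirch}
\N[u]:=m\big(\langle\mathcal Au,u\rangle\big)\,\mathcal Au.
\end{equation}
The cases $m(0)>0$ and $m(\xi)=b\xi$ are treated in \cite{AV}. We allow any
degeneracy of $m$ at the origin.

\begin{theorem}\label{thm:kirch}
Let $s=2$ and $f(y):=\nu y\,m(\nu y^2)$. Every solution of \eqref{eq:P} with $\N$ as
in \eqref{eq:kirch} satisfies \eqref{eq:uv}. If $\mathcal Au_0=\nu u_0$, there is a
solution with $\|u(t)\|=v(t)$ for all $t>0$.
\end{theorem}

For example, if $m(\xi)=\xi$ and $k(t)=(1+t)^{-\beta}$ with $\beta>0$, the optimal
decay is $t^{-\min\{\beta/3,\,1/2\}}$.

\subsubsection{Comparison with the existing literature}

The closest earlier work, besides \cite{AV,DVV}, is that of Vergara and Zacher
\cite{VZ}. For the Caputo derivative and \eqref{eq:power}, they showed that $v$ is
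comparable to $(1+t^{\alpha/\gamma})^{-1}$, with constants depending on the
parameters \cite[Theorem~7.1]{VZ}. In the linear case $f(y)=\nu y$, for $\lambda=0$
and kernels such that $k*l=1$ for some $l$, they proved \cite[Lemma~6.1]{VZ} that
\[
\frac{a}{1+\nu/k(t)}\le v(t)\le\frac{a}{1+\nu\,(1*l)(t)}.
\]
The left-hand side is our $J_t(a)$. The right-hand side never decays faster than
$1/t$, so the two bounds do not match in general. Lower bounds in terms of the
kernel were also found by Appleby and Reynolds \cite{AR} for related nonlinear
equations with subexponential kernels.

Torebek \cite[Section~4]{To} reduced the problem with a general kernel to the
inequality $\partial_t(k*(U-U_0))+cU^\gamma\le0$, and asked for the decay of its
nonnegative solutions. Applied to $u=Uu_0/a$, Theorems \ref{thm:main} and
\ref{thm:rates} answer this question.

The other recent developments known to us concern the Caputo kernel.
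Time-dependent coefficients, which we do not consider, are studied in \cite{ST}.
Sharp rates and asymptotic profiles for the porous medium equation are obtained in
\cite{BGI,Ka}, and optimal rates on the real line in \cite{Ig}. The scalar Caputo
equation with a general increasing nonlinearity is studied in \cite{SZ}. In
particular, we do not claim that the limit in Theorem~\ref{thm:rates}(iii) is new
for the pure Caputo derivative.

Lemmas \ref{lem:ex} and \ref{lem:comp} are essentially known. Equations with this
class of time-derivatives were studied by Gripenberg \cite{Gr}, and the reduction
to a scalar equation by Yosida approximation and convexity of the norm is the
method of \cite{VZ}. We include proofs in the form that we need. The definition of
$\Theta^\sharp$ was suggested by the separate treatment of large summands in the
quantile bounds of Klass and Nowicki \cite{KN} for sums of independent random
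variables. The main new step is Lemma~\ref{lem:key}.

\section{Proofs}

We begin with the construction of $v$ and with a comparison principle.

\begin{lemma}\label{lem:ex}
There is a nonincreasing, right-continuous function $v:[0,+\infty)\to[0,a]$ which
satisfies \eqref{eq:v} for all $t\ge0$.
\end{lemma}

\begin{proof}
Given $\delta>0$, let $\kappa_0:=K(\delta)/\delta$ and
$\kappa_i:=\big(K((i+1)\delta)-K(i\delta)\big)/\delta$ for $i\ge1$. This sequence is
nonnegative and nonincreasing. Starting from $v_0:=a$, we choose recursively
$v_j\in[0,v_{j-1}]$ such that
\begin{equation}\label{eq:disc}
\sum_{i=1}^j\kappa_{j-i}\,(v_{i-1}-v_i)=f(v_j).
\end{equation}
This is possible by the Intermediate Value Theorem. Indeed, for $v_j=0$ the
left-hand side is at least $0=f(0)$, while for $v_j=v_{j-1}$ it is at most
$\sum_{i<j}\kappa_{j-1-i}(v_{i-1}-v_i)\le f(v_{j-1})$.

Let $v^\delta:=v_j$ on $((j-1)\delta,j\delta]$. Multiplying \eqref{eq:disc} by
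$\delta$ and summing over $j\le N$, we get
\[
\sum_{i=1}^NK\big((N-i+1)\delta\big)\,(v_{i-1}-v_i)=\int_0^{N\delta}f(v^\delta(r))\,dr,
\]
which is \eqref{eq:v} for $v^\delta$ at $t=N\delta$. By Helly's theorem, along a
subsequence of $\delta=2^{-j}$ the functions $v^\delta$ converge pointwise to a
nonincreasing $v_*$, which satisfies \eqref{eq:v} at all positive dyadic
rationals. The two integrals in \eqref{eq:v} are continuous in $t$, so
$v(t):=v_*(t^+)$ has the required properties.
\end{proof}

From now on we set $v:=a$ on $(-\infty,0)$. In terms of the measure $\mu:=-dv$ on
$[0,+\infty)$, equation \eqref{eq:v} says that
\begin{equation}\label{eq:meas}
\lambda\mu+(k*\mu)\,dt=f(v)\,dt\qquad\text{on }[0,+\infty).
\end{equation}
In particular, $v$ is Lipschitz continuous if $\lambda>0$. For $z<a$, let
$\tau(z)\in[0,+\infty]$ be the first time at which $v\le z$. Thus
\begin{equation}\label{eq:tau}
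\tau(z)\le t\quad\text{if and only if}\quad v(t)\le z,\qquad\text{for all }t\in\R.
\end{equation}
Then $\mu$ is the image under $\tau$ of the Lebesgue measure on $(v(+\infty),a)$,
and \eqref{eq:meas} becomes
\begin{equation}\label{eq:level}
f(v(t))=\lambda\,|v'(t)|+\int_{v(t)}^ak\big(t-\tau(z)\big)\,dz
\qquad\text{for a.e. }t>0.
\end{equation}
We only use \eqref{eq:level} at continuity points of $v$, where $\tau(z)<t$ for all
$z\in(v(t),a)$.

\begin{lemma}\label{lem:comp}
Let $T>0$. Suppose that $u$ satisfies \eqref{eq:sol} and \eqref{eq:str} in $(0,T)$,
and let $v\ge0$ be any solution of \eqref{eq:v} in $(0,T)$, with $v$,
$f(v)\in L^1(0,T)$. Then $\|u\|\le v$ a.e. in $(0,T)$. In particular, two such
solutions of \eqref{eq:v} coincide a.e. in $(0,T)$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $e_j$ be given by Lemma~\ref{lem:ex} with datum $1$ and
nonlinearity $y\mapsto jy$. Let $\mu_j$ be the corresponding measure, which has mass
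at most $1$, and set $h_j:=je_j$. By \eqref{eq:v}, $jt\,e_j(t)\le K(t)$, so
$\mu_j([0,t])\to1$ for every $t>0$. Hence $\mu_j*\phi\to\phi$ in $L^1(0,T)$ for
every integrable $\phi$, with real values or with values in $L^s(\Omega)$.

The function $h_j$ is bounded and nonincreasing. Let $\pi_j:=-dh_j$ on
$(0,+\infty)$ and
\[
\D_j\phi(t):=h_j(t)\,\phi(t)+\int_{(0,t]}\big(\phi(t)-\phi(t-r)\big)\,\pi_j(dr).
\]
By \eqref{eq:meas} and Fubini's theorem, for a.e. $t$,
\begin{equation}\label{eq:yos}
\big(\mu_j*(\lambda\phi+k*\phi)\big)(t)=(h_j*\phi)(t)=\int_0^t\D_j\phi(r)\,dr.
\end{equation}
Convolving \eqref{eq:sol} and \eqref{eq:v} with $\mu_j$ and differentiating, we
thus obtain
\[
\D_j(u-u_0)=-\mu_j*\N[u],\qquad\D_j(v-a)=-\mu_j*f(v)\qquad\text{a.e. in }(0,T).
\]

Let $\psi:=(\|u\|-v)_+$. We claim that, a.e. in $(0,T)$,
\begin{equation}\label{eq:kato}
\D_j\psi\le\e_j:=\big\|\mu_j*\N[u]-\N[u]\big\|+\big|\mu_j*f(v)-f(v)\big|.
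\end{equation}
If $\psi(t)=0$, then $\D_j\psi(t)\le0$. If $\psi(t)>0$, then $u(t)\ne0$ and we
consider the real linear functional
\[
\ell(\varphi):=\|u(t)\|^{1-s}\int_\Omega|u(x,t)|^{s-2}\,\Re\{\bar u(x,t)\varphi(x)\}\,dx.
\]
By H\"older's inequality $\ell(\varphi)\le\|\varphi\|$, with equality for
$\varphi=u(t)$. Hence $\ell(u_0)\le a$, and $\psi\ge\ell(u)-v$ with equality at
time $t$. It follows that
\[
\D_j\psi(t)\le\ell\big(\D_j(u-u_0)(t)\big)-\D_j(v-a)(t)
\le-\ell\big(\N[u](t)\big)+f(v(t))+\e_j(t).
\]
By \eqref{eq:str}, $\ell(\N[u](t))\ge f(\|u(t)\|)\ge f(v(t))$, and \eqref{eq:kato}
follows.

Since $\e_j\to0$ in $L^1(0,T)$, we deduce from \eqref{eq:yos} and \eqref{eq:kato}
that $\lambda\psi+k*\psi\le0$ a.e. Integrating, we get
$\int_0^TK(T-r)\psi(r)\,dr\le0$, and so $\psi=0$ a.e. For the last assertion, given
a second solution $\tilde v$, apply the result to $u:=\tilde vu_0/a$ with
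$\N[u]:=f(\tilde v)u_0/a$, and then exchange $v$ and $\tilde v$.
\end{proof}

The lower bound follows directly from \eqref{eq:level}.

\begin{lemma}\label{lem:low}
For all $t$, $r>0$ we have
\begin{equation}\label{eq:step}
v(t)\ge J_t(a),\qquad v(t+r)\ge J_r(v(t)),
\end{equation}
and $v(t)\ge\Theta[k,f](t)$.
\end{lemma}

\begin{proof}
Let $\sigma>0$. We have $\tau(z)\ge0$ for all $z$, and $\tau(z)>\sigma$ for
$z<v(\sigma)$. Therefore \eqref{eq:level} gives
\[
f(v(t))\ge(a-v(t))\,k(t),\qquad f(v(t))\ge\big(v(\sigma)-v(t)\big)\,k(t-\sigma),
\]
for a.e. $t>0$ and a.e. $t>\sigma$ respectively. By right-continuity, these
inequalities hold for all such $t$. This proves \eqref{eq:step} and, by
iteration, that $v\ge Z$.

Next, let $\e>0$. Dividing \eqref{eq:level} by $f(v)+\e$ and using the monotonicity
of $f$, we find
\[
1\ge\frac{\lambda\,|v'(\sigma)|}{f(v(\sigma))+\e}
+\int_{v(\sigma)}^a\frac{k(\sigma-\tau(z))}{f(z)+\e}\,dz\qquad\text{for a.e. }\sigma>0.
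\]
We integrate over $\sigma\in(0,2t)$ and keep only the levels $z>v(t)$, for which
$2t-\tau(z)\ge t$. This yields
\[
2t\ge K(t)\int_{v(t)}^a\frac{dz}{f(z)+\e}.
\]
Letting $\e\to0$ and recalling \eqref{eq:Y}, we conclude that $v(t)\ge Y(2t/K(t))$.
\end{proof}

For the upper bound we need a one-sided covering lemma of a classical type.

\begin{lemma}\label{lem:cover}
Let $E\subseteq(0,T)$, and to each $t\in E$ assign an interval $(t-l(t),t]$ with
$l(t)>0$. If every finite disjoint family of these intervals has total length at
most $\Lambda$, then $E$ has outer measure at most $\Lambda$.
\end{lemma}

\begin{proof}
Outer measure is continuous along increasing unions, so we may assume that
$l\ge\delta>0$ on $E$. Fix $\e>0$ and let $E_1:=E$. As long as $E_i$ is nonempty,
choose $t_i\in E_i$ with $t_i>\sup E_i-\e$, and set
$E_{i+1}:=E_i\cap(-\infty,t_i-l(t_i)]$. The process ends after at most $1+T/\delta$
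steps. The intervals $(t_i-l(t_i),t_i]$ are disjoint, and the intervals
$(t_i-l(t_i),t_i+\e]$ cover $E$. So the outer measure of $E$ is at most
$\Lambda+(1+T/\delta)\e$, and we let $\e\to0$.
\end{proof}

We come to the central estimate. It involves a second kernel $\tilde k$ and a
second nonlinearity $\tilde f$, satisfying the same assumptions as $k$ and $f$,
except that $\lambda=0$ and $\tilde k\equiv0$ may occur together. The associated
objects are denoted by $\tilde K$, $\tilde Y$, $\tilde J_r$ and $\tilde Z$, while
$v$ and $\tau$ keep their meaning.

\begin{lemma}\label{lem:key}
Let $R>0$ and $y>\Theta[\tilde k,\tilde f](R)$, and set
$S(t):=\{z\in(v(t),a):0<t-\tau(z)<R\}$. Suppose that
\begin{equation}\label{eq:keyhyp}
\tilde f(v(t))\le\lambda\,|v'(t)|+\int_{S(t)}\tilde k\big(t-\tau(z)\big)\,dz
\end{equation}
for a.e. $t>0$ such that $v(t)>y$. Then $v(20R)\le y$.
\end{lemma}

\begin{proof}
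Let $T:=20R$ and assume, for a contradiction, that $v(T)>y$. Then $y<a$, and
$w:=v-y$ is positive on $(-\infty,T]$. Since $y>\tilde Y(2R/\tilde K(R))$, we have
\begin{equation}\label{eq:local}
\tilde f(y)>0\qquad\text{and}\qquad\tilde K(R)\int_y^a\frac{dz}{\tilde f(z)}\le2R.
\end{equation}

{\em Step 1: exceptional times.} Let $E$ be the set of those $t\in(0,T)$ for which
there exists $r\in(0,R)$ with
\begin{equation}\label{eq:E}
\big(v(t-7r)-v(t)\big)\,\tilde k(r)>\tilde f(v(t)),
\end{equation}
or, equivalently, $v(t)<\tilde J_r(v(t-7r))$. To each $t\in E$ we assign one such
interval $(t-7r,t]$. Suppose that the intervals $(t_i-7r_i,t_i]$, with
$t_1<\dots<t_N$, are disjoint. Then $t_{i-1}\le t_i-7r_i$, whence
\[
v(t_1)<\tilde J_{r_1}(a)\qquad\text{and}\qquad
v(t_i)<\tilde J_{r_i}(v(t_{i-1}))\quad\text{for }i\ge2.
\]
Consequently $\tilde Z(r_1+\dots+r_N)\ge v(t_N)>y>\tilde Z(R)$, which forces
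$r_1+\dots+r_N<R$. By Lemma~\ref{lem:cover}, the outer measure of $E$ is at most $7R$.

{\em Step 2: the memory at the other times.} Let $t\in(0,T)\setminus E$, $z\in S(t)$
and $r:=t-\tau(z)$. We claim that
\begin{equation}\label{eq:split}
\frac{\tilde k(r)}{\tilde f(v(t))}\le
\frac{\tilde k(r)}{\tilde f\big(\frac{y+z}2\big)}+\frac{2}{w(\tau(z)-6r)}.
\end{equation}
This is clear if $v(t)\ge(y+z)/2$. Otherwise $z-y>2w(t)$. The time
$\sigma:=t-7r=\tau(z)-6r$ precedes $\tau(z)$, so $v(\sigma)>z$ by \eqref{eq:tau}.
Thus $w(\sigma)>2w(t)$, and
\[
v(\sigma)-v(t)=w(\sigma)-w(t)\ge\frac{w(\sigma)}2.
\]
As \eqref{eq:E} fails at $t$, we get $\tilde k(r)/\tilde f(v(t))\le2/w(\sigma)$,
and \eqref{eq:split} is proved.

Dividing \eqref{eq:keyhyp} by $\tilde f(v(t))$ and using \eqref{eq:split}, we see
that $A(t)+B(t)\ge1$ for a.e. $t\in(0,T)\setminus E$, where
\[
A(t):=\frac{\lambda\,|v'(t)|}{\tilde f(v(t))}
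+\int_{S(t)}\frac{\tilde k(t-\tau(z))}{\tilde f\big(\frac{y+z}2\big)}\,dz,
\qquad
B(t):=\int_{S(t)}\frac{2\,dz}{w\big(\tau(z)-6(t-\tau(z))\big)}.
\]
In view of Step 1,
\begin{equation}\label{eq:AB}
\int_0^T\big(A(t)+B(t)\big)\,dt\ge T-7R=13R.
\end{equation}

{\em Step 3: averaging in time.} By Fubini's theorem and \eqref{eq:local},
\[
\int_0^TA(t)\,dt\le\lambda\int_y^a\frac{dz}{\tilde f(z)}
+\int_0^R\tilde k(r)\,dr\int_y^a\frac{dz}{\tilde f\big(\frac{y+z}2\big)}
\le2\tilde K(R)\int_y^a\frac{dz}{\tilde f(z)}\le4R.
\]
For $B$ we integrate first in $t$, with the substitution
$\sigma=\tau(z)-6(t-\tau(z))$. Then we exchange the integrals again, recalling
from \eqref{eq:tau} that $\sigma<\tau(z)$ means $z<v(\sigma)$. We obtain
\[
\int_0^TB(t)\,dt\le\frac13\int_{v(T)}^a\int_{\tau(z)-6R}^{\tau(z)}\frac{d\sigma}{w(\sigma)}\,dz
\le\frac13\int_{-6R}^T\frac{v(\sigma)-v(T)}{v(\sigma)-y}\,d\sigma
\le\frac{T+6R}3=\frac{26R}3.
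\]
Since $4+\frac{26}3<13$, these two estimates contradict \eqref{eq:AB}.
\end{proof}

We can now establish the three general theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:comp} gives \eqref{eq:uv}. Equality holds for $u(t):=v(t)u_0/a$, which
satisfies \eqref{eq:sol} and \eqref{eq:str} with $\N[u]:=f(\|u\|)\,u/\|u\|$ and
$\N[0]:=0$. The lower bound in \eqref{eq:main} is Lemma~\ref{lem:low}.

For the upper bound, let $R>0$ and $y>\Theta[k,f/2](R)$. Taking $N=1$ in
\eqref{eq:Z}, we see that
\[
(a-v(t))\,k(R)\le\frac{f(v(t))}2\qquad\text{whenever }v(t)>y.
\]
At such times, the levels with $t-\tau(z)\ge R$ therefore contribute at most
$f(v(t))/2$ to \eqref{eq:level}. So \eqref{eq:keyhyp} holds with $\tilde k=k$ and
$\tilde f=f/2$, and Lemma~\ref{lem:key} gives $v(20R)\le y$. It remains to let $y$
decrease to $\Theta[k,f/2](R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
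Fix $R>0$. We have $k\le k_R+k(R)$, with equality in $(0,R)$. Hence, by
\eqref{eq:level},
\[
f(v(t))-(a-v(t))\,k(R)\le\lambda\,|v'(t)|+\int_{v(t)}^ak_R\big(t-\tau(z)\big)\,dz
\]
for a.e. $t>0$, with equality for a.e. $t\in(0,R)$. The right-hand side is
nonnegative, so in both statements we can replace the left-hand side by
$f_R(v(t))$. Since $k_R=0$ in $[R,+\infty)$, Lemma~\ref{lem:key} applies with
$\tilde k=k_R$ and $\tilde f=f_R$, and shows that $v(20R)\le\Theta^\sharp(R)$.

For the lower bound, suppose first that $\lambda>0$ or $k_R\not\equiv0$, and let
$\tilde v$ be the function given by Lemma~\ref{lem:ex} for $k_R$ and $f_R$.
Integrating the equality above, we see that $v$ and $\tilde v$ solve the same
equation in $(0,R)$. They coincide there by Lemma~\ref{lem:comp}, and
Lemma~\ref{lem:low} gives
\[
v(R^-)=\tilde v(R^-)\ge\tilde v(R)\ge\Theta^\sharp(R).
\]
If instead $\lambda=0$ and $k_R\equiv0$, then $k(R)>0$ and $\Theta^\sharp(R)$ is the
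largest zero of $f_R$ in $[0,a]$. This zero is $J_R(a)$, which is at most $v(R)$ by
\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconvex}]
Clearly $\Psi[k,f]\le\Theta[k,f]$. By Theorem~\ref{thm:main}, it is enough to show,
for every admissible $f$, that
\begin{equation}\label{eq:three}
\Theta[k,f](3t)\le\Psi[k,f](t).
\end{equation}
Only the term $Z(3t)$ needs to be estimated, and it vanishes if $k\equiv0$. So let
$k$ be positive and log-convex. Take $y>\Psi[k,f](t)$ and a sequence $y_0=a$,
$y_i=J_{r_i}(y_{i-1})$, with $y_N>y$. We will prove that $r_1+\dots+r_N<3t$, which
implies that $Z(3t)\le y$, and thus \eqref{eq:three}.

Set $d:=a-y$ and $d_i:=y_{i-1}-y_i\le d$. By the choice of $y$ and the definition
of $J_r$,
\begin{equation}\label{eq:facts}
d\,k(t)<f(y),\qquad K(t)\int_y^a\frac{dz}{f(z)}\le2t,\qquad d_i\,k(r_i)=f(y_i)>0.
\end{equation}
For $x<-\log k(t)$ we define
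\[
q(x):=\inf\{r>0\ :\ k(r)\le e^{-x}\}\in[0,t].
\]
This function is convex, because the set $\{(x,r):r>0,\ x+\log k(r)\le0\}$ is
convex. Since $k$ is continuous, $k(q(x))=e^{-x}$ whenever $q(x)>0$. Being convex
and nonincreasing, $k$ is strictly decreasing on the set $\{k>k(t)\}$, and this set
contains every $r_i$ by \eqref{eq:facts}. Hence
\[
r_i=q\Big(\log\frac{d_i}{f(y_i)}\Big),\qquad\text{and we set}\qquad
\rho_i:=q\Big(\log\frac{d_i}{f(y_{i-1})}\Big).
\]
By \eqref{eq:facts}, all the arguments of $q$ used here and below lie in its domain.

The increment of a convex function over an interval does not decrease when the
interval is moved to the right. Therefore
\[
r_i-\rho_i\le q\Big(\log\frac{d}{f(y_i)}\Big)-q\Big(\log\frac{d}{f(y_{i-1})}\Big).
\]
The right-hand side telescopes, so $\sum_i(r_i-\rho_i)\le t$. Moreover, if $\rho_i>0$,
\[
\rho_i=\rho_i\,k(\rho_i)\,\frac{d_i}{f(y_{i-1})}\le K(t)\int_{y_i}^{y_{i-1}}\frac{dz}{f(z)}.
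\]
Summing, and using \eqref{eq:facts} and $y_N>y$, we find $\sum_i\rho_i<2t$. Thus
$\sum_ir_i<3t$.
\end{proof}

We turn to the applications. Under \eqref{eq:power}, the number $y=J_r(z)$ solves
$y^\gamma=C\,k(r)(z-y)$, and so
\begin{equation}\label{eq:Jpower}
\min\Big\{\frac z2,\ \Big(\frac{C\,k(r)\,z}{2}\Big)^{1/\gamma}\Big\}\le J_r(z)
\le\big(C\,k(r)\,z\big)^{1/\gamma}.
\end{equation}
Replacing $f$ by $f/2$ changes $C$ into $2C$ and $Y(\xi)$ into $Y(\xi/2)$. Now let
$\hat k\ge k$ be any kernel as in Theorem~\ref{thm:logconvex}, and let
$\hat K(t):=\lambda+\int_0^t\hat k$. From \eqref{eq:main}, the monotonicity of
$\Theta$ in the kernel, \eqref{eq:three} and \eqref{eq:Jpower}, we obtain
\begin{equation}\label{eq:major}
v(t)\le\max\Big\{Y\Big(\frac{t}{60\,\hat K(t)}\Big),\
\big(2Ca\,\hat k(t/60)\big)^{1/\gamma}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:caputo}]
The upper bound is \eqref{eq:major} with $\hat k=k$, since $k(t/60)\le60\,k(t)$. The
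lower bound follows from Lemma~\ref{lem:low} and \eqref{eq:Jpower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
By Lemma~\ref{lem:low},
\begin{equation}\label{eq:nec}
v(t)^\gamma\ge C\,(a-v(t))\,k(t)\qquad\text{and}\qquad
v(t)\ge Y\Big(\frac{2t}{K(1)}\Big)\qquad\text{for }t\ge1.
\end{equation}
Together with \eqref{eq:Ypower}, this shows that the conditions in (i) and (ii) are
necessary.

To see that they are sufficient, consider
\[
k_*(t):=\sum_{j\ge0}k(2^{-j-1})\,e^{1-2^jt}.
\]
This function is integrable on $(0,+\infty)$, because
$\sum_j2^{-j}k(2^{-j-1})\le4\int_0^1k$. It is at least $k$ in $(0,1]$, and at most
$k_*(1)e^{1-t}$ for $t\ge1$. We take $\hat k(t):=k_*(t)+M(1+t)^{-p\gamma}$ in case
(i), and $\hat k(t):=k_*(t)+Me^{-c't}$ in case (ii), with $M>0$ so large that
$\hat k\ge k$. Sums of log-convex functions are log-convex, so \eqref{eq:major}
applies, and its second term has the desired decay.

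In case (ii), $\hat K$ is bounded and $\gamma\le1$, so the first term decays at least
exponentially. In case (i), $\hat K(t)/t=O(t^{-b})$, where $b=\min\{p\gamma,1\}$ if
$p\gamma\ne1$, and $b$ is any number less than $1$ if $p\gamma=1$. In either case
we can take $b>0$ with $b\ge p(\gamma-1)$. By \eqref{eq:Ypower}, the first term in
\eqref{eq:major} is then $O(t^{-p})$. This proves (i) and (ii).

In cases (iii) and (iv) we have $v(t)\to0$, since \eqref{eq:v} gives
$f(v(t))\le aK(t)/t\to0$. We will also use that
\begin{equation}\label{eq:twotimes}
f(v(t))\le a\,k(t_2-t_1)+\frac{K(t)}{t-t_2}\,v(t_1)\qquad\text{for }0<t_1<t_2<t.
\end{equation}
To check this, integrate \eqref{eq:level} over $(t_2,t)$. The left-hand side gives
at least $(t-t_2)f(v(t))$. The levels $z\ge v(t_1)$ have $\tau(z)\le t_1$, and
contribute at most $(t-t_2)\,a\,k(t_2-t_1)$. The remaining levels and the term
$\lambda|v'|$ together contribute at most $K(t)\,v(t_1)$.

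For (iii), we recall two facts on regular variation \cite[Chapter~1]{BGT}: one has
$k(t)=t^{-\beta+o(1)}$ and, if $\beta<1$, also $\int_0^tk\sim t\,k(t)/(1-\beta)$. We
claim that, for each $\delta\in(0,1/2)$,
\[
\frac{K(t)}t\,v(\delta t)=o(k(t)).
\]
If $\beta<1$, this holds because $K(t)=O(t\,k(t))$ and $v\to0$. If $\beta\ge1$, then
$K(t)=t^{o(1)}$, and (i) applies with every $p\in(0,\beta/\gamma)$. So the left-hand
side is at most $t^{-1-\beta/\gamma+o(1)}$, and $1+\beta/\gamma>\beta$ by assumption.
The claim is proved. Taking $t_1=\delta t$ and $t_2=(1-\delta)t$ in
\eqref{eq:twotimes}, we now get
\[
\limsup_{t\to+\infty}\frac{v(t)^\gamma}{k(t)}\le Ca\,(1-2\delta)^{-\beta}.
\]
We let $\delta\to0$, and the opposite inequality for the lower limit follows from
\eqref{eq:nec}.

For (iv), let first $r\in(0,L)$. By \eqref{eq:step} and \eqref{eq:Jpower}, and since
$v\le a$ and $\gamma<1$, we have $v(r)>0$ and $v(t+r)\ge c_r\,v(t)^{1/\gamma}$, with
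$c_r>0$ independent of $t$. In particular, $v>0$. If instead $r>L$, we apply
\eqref{eq:twotimes} to the times $t<t+L<t+r$. As $k(L)=0$ and $K$ is bounded, this
gives $v(t+r)\le C_r\,v(t)^{1/\gamma}$.

Since $v\to0$, the function $G(t):=\log\log(1/v(t))$ is defined and nondecreasing
for large $t$, and the two inequalities yield
\[
G(t+r)-G(t)\le\log\frac1\gamma+o(1)\ \text{ if }r<L,\qquad
G(t+r)-G(t)\ge\log\frac1\gamma+o(1)\ \text{ if }r>L.
\]
Summing along arithmetic progressions of step $r$, and then letting $r\to L$, we
obtain (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kirch}]
Let $Q:=\langle\mathcal Au(t),u(t)\rangle$. Since $Q\ge\nu\|u(t)\|^2$ and $m$ is
nondecreasing,
\[
\int_\Omega\Re\{\bar u\,\N[u]\}\,dx=Q\,m(Q)\ge\|u(t)\|\,f\big(\|u(t)\|\big).
\]
This is \eqref{eq:str}, and Theorem~\ref{thm:main} applies. If
$\mathcal Au_0=\nu u_0$, then $u(t):=v(t)u_0/a$ satisfies $\N[u]=f(v)\,u_0/a$, and it
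is a solution by \eqref{eq:v}.
\end{proof}

\end{document}
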